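# The Kodaira dimension of a fibration: a proof of Meng's determinant formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to Y$ be a fibration of smooth complex projective varieties with general fiber $F$ and $\kappa(Y)\ge0$. We prove Meng's conjecture
$$\kappa(X)=\kappa(F)+\kappa(Y,\det f_*\omega_X^{\otimes m}\otimes\omega_Y),$$
for every $m\ge2$ with $f_*\omega_X^{\otimes m}\neq0$. It follows from a relative formula for log canonical pairs over an arbitrary smooth base. For klt fibers with good minimal models, the proof uses only refereed results. In general it also uses the 2026 log abundance theorem.

## 1. Introduction

We work over $\mathbb C$. A fibration is a surjective morphism with connected fibers between normal projective varieties. Boundaries are effective $\mathbb Q$-divisors, and $\det$ denotes the reflexive determinant, usually written as a divisor class.

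For $\mathbb Q$-divisors, write $M\preceq M'$ if $cM'-M$ is $\mathbb Q$-linearly equivalent to an effective divisor for some rational $c>0$. Write $M\asymp M'$ if this holds in both directions. Thus $M\succeq0$ means $\kappa(M)\ge0$, and $M\preceq M'$ implies $\kappa(M)\le\kappa(M')$.

### Previous results

Meng conjectured the formula above for sufficiently divisible $m$ [Men, Conjecture 1.8]. He proved it when $Y$ is of general type or of maximal Albanese dimension. In the latter case he allowed klt pairs and all rational $m>1$ [Men, Theorems 1.9, 1.10]. Over abelian varieties he also related the determinant to the discriminant and to the summands of the direct image [Men, Theorems 1.11, 1.12].

Kawamata [Kaw85] proved Viehweg's inequality $\kappa(X)\ge\kappa(F)+\max\{\kappa(Y),\operatorname{Var}f\}$, for $\kappa(Y)\ge0$, when $F$ has a good minimal model. Kovács and Patakfalvi [KP] treated fibers of log general type. In 2026, preprints of OpenAI established:

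- orbifold and logarithmic subadditivity [O1];
- Viehweg's inequality in general [O2];
- additivity for smooth families [O3];
- the existence of good minimal models [O4].

The proof in [O2] writes $\kappa(X)-\kappa(F)$ as the dimension of a parameter space built from the Iitaka fibration of $X$ itself.

To my knowledge, Meng's formula has remained open. The variation does not determine the determinant term, because degenerate fibers of isotrivial families also contribute to it.

### New results

Unless stated otherwise, $f:X\to Y$ is a fibration onto a smooth variety of positive dimension, $(X,\Delta)$ is log canonical (lc), $F$ is a very general fiber, and
$$n:=\kappa(F,K_F+\Delta|_F)\ge0.$$
For a Cartier divisor $D$ with $f_*\mathcal O_X(D)\ne0$, put $\lambda(D)=\det f_*\mathcal O_X(D)$.

**Theorem A.** *Let $C\succeq0$ be a $\mathbb Q$-divisor on $Y$, and put $\mathcal K=K_{X/Y}+\Delta+f^*C$. Let $D$ be a Cartier divisor with $f_*\mathcal O_X(D)\ne0$. Assume either*

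- *(i) $(X,\Delta)$ is klt and $D\sim_{\mathbb Q}m\mathcal K$ for a rational number $m>1$; or*
- *(ii) $D=m\mathcal K$ for a sufficiently divisible integer $m>0$.*

*Then:*

1. *For every $\mathbb Q$-divisor $N\succeq0$ on $Y$,*
$$\kappa(X,\mathcal K+f^*N)=n+\kappa(Y,\lambda(D)+N).$$
2. *$\lambda(D)\succeq0$ and $f^*\lambda(D)\preceq\mathcal K$.*
3. *If $D_1\sim_{\mathbb Q}m_1\mathcal K$ is Cartier with $m_1>0$, then $\det\mathcal G\preceq\lambda(D)$ for every nonzero coherent subsheaf $\mathcal G\subset f_*\mathcal O_X(D_1)$.*

There is no hypothesis on $\kappa(Y)$. For example, if $X$ is smooth, then
$$\kappa(X,K_{X/Y})=\kappa(F)+\kappa(Y,\det f_*\omega_{X/Y}^{\otimes m})$$
whenever $m\ge2$ and the direct image is nonzero. Part (3) is the counterpart of [Men, Theorem 1.12] over an arbitrary base.

**Corollary B (Meng's conjecture).** *Suppose $\kappa(Y)\ge0$ and $(X,\Delta)$ is klt. Let $D\sim_{\mathbb Q}m(K_X+\Delta)$ be Cartier, with $m>1$ and $f_*\mathcal O_X(D)\ne0$. Then for every $N\succeq0$,*
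$$\kappa(X,K_X+\Delta+f^*N)=n+\kappa(Y,\lambda(D)+N)=n+\kappa(Y,\lambda(D)+K_Y+N).$$

This weakens "maximal Albanese dimension" in [Men, Theorem 1.10] to $\kappa(Y)\ge0$.

The bound $m>1$ is sharp. Let $Y_1\to Y$ be a ramified double cover of an elliptic curve, and let $F$ be an abelian surface. Let $X$ resolve the quotient of $F\times Y_1$ by $(-1,\text{covering involution})$. The quotient map is étale in codimension one and the quotient is terminal, so $\kappa(X)=1$. But $\kappa(F)=0$ and $f_*\omega_X\cong\mathcal O_Y$.

The method also turns orbifold subadditivity into an equality. Write $\delta_E$ for the coefficient of $E$ in $\Delta$. Campana's orbifold divisor is
$$B_f=\sum_{P\subset Y}\Big(1-\max_{f(E)=P}\frac{1-\delta_E}{\operatorname{ord}_Ef^*P}\Big)P .$$

**Theorem C.** *Suppose $f$ maps no prime divisor onto a set of codimension at least two, for example because $f$ is equidimensional. For sufficiently divisible $k$, put $D_k=k(K_{X/Y}+\Delta)$. The classes $\lambda(D_k)$ span a finite-dimensional subspace of $\operatorname{Pic}(Y)_{\mathbb Q}$, in which the limit*
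$$\lambda_\infty=\lim_{k\to\infty}\frac{\lambda(D_k)}{k\operatorname{rank}f_*\mathcal O_X(D_k)}$$
*exists. Moreover $\lambda_\infty-B_f\succeq0$, and if $\kappa(Y,K_Y+B_f)\ge0$, then*
$$\kappa(X,K_X+\Delta)=n+\kappa(Y,K_Y+\lambda_\infty).$$

Finally, we extend [Men, Theorems 1.6 and 1.11(2)] to all bases with $\kappa(Y)\geq 0$. Here $\bar\kappa$ is the logarithmic Kodaira dimension.

**Corollary D.** *Let $f:X\to Y$ be a surjective morphism of smooth projective varieties, possibly with disconnected fibers, with $\kappa(Y)\ge0$. Suppose $f$ is smooth over a dense open set $V$, and let $S$ be the reduced divisorial part of $Y\setminus V$. Let $m\ge1$ with $f_*\omega_X^{\otimes m}\neq0$, and put $M=\det f_*\omega_X^{\otimes m}+K_Y$. Then $\kappa(Y,M)\le\bar\kappa(V)$. Moreover, every rational map defined by a positive multiple of $M$ factors through the Iitaka fibration of $K_Y+S$.*

**Dependence on preprints.** If $(X,\Delta)$ is klt and $(F,\Delta|_F)$ has a good minimal model, then A, B and C use only refereed results. This covers, for instance, all fibers of log general type and all fibers of dimension at most three. The general case uses [O4], and non-klt pairs also use [BFMT]. Corollary D also uses [O3]. These inputs are quoted below and are not reproved.

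**Method.** Following Viehweg, Kawamata, Kollár and Kovács–Patakfalvi, we compare the family with a stable family of maximal variation after a base change. The two relative canonical divisors differ by an effective divisor, which is discarded when one proves inequalities. We keep it and show that the determinant detects it. The key step, Lemma 7, sharpens Viehweg's base change inclusion [Vie].

## 2. Results used

**(F1) Iitaka dimension** [Mor, §1]. It is invariant under surjective pullback between normal projective varieties. Hence $\preceq$ between $\mathbb Q$-Cartier divisors can be tested after such a pullback. If $\tau$ is generically finite and $J\ge0$ is $\tau$-exceptional, then $\kappa(\tau^*M+J)=\kappa(M)$.

If $\phi:S\to S_1$ is a fibration with very general fiber $S_s$, $H$ is big on $S_1$, and $M\succeq0$, then Fujita's lemma [Mor, Proposition 1.14] gives
$$\kappa(\phi^*H+M)=\dim S_1+\kappa(M|_{S_s}).$$

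**(F2) Good minimal models.** There is a birational map $X\dashrightarrow X^+$ over $Y$, extracting no divisor, with the following properties. The transformed pair $(X^+,\Delta^+)$ is lc, and it is klt if $(X,\Delta)$ is. The divisor $K_{X^+}+\Delta^+$ is semiample over $Y$. On a common resolution,
$$\mu^*(K_X+\Delta)=\mu_+^*(K_{X^+}+\Delta^+)+J,$$
where $J\ge0$ is $\mu_+$-exceptional.

For klt pairs whose very general fiber has a good minimal model, this is [HX, Theorem 2.12].

In general, [O4, Theorem 1.1 and §2] says that a projective lc pair with pseudo-effective log canonical divisor has a log minimal model, and that nef log canonical divisors of such pairs are semiample. To deduce the relative statement, take $H_0$ very ample on $Y$ and a general $H\in|lH_0|$. Choose $l>2\dim X$ so large that $K_X+\Delta+f^*H\succeq0$. Since the lc pair $(X,\Delta+f^*H)$ has a log minimal model, some minimal model program for it terminates [HH, Theorem 1.7]. Negative extremal rays of lc pairs have length at most $2\dim X$ [Fuj, Theorem 1.1], so every step is over $Y$. The output is the required model.

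**(F3) Canonical bundle formula.** Let $\pi:X^+\to Z$ be a fibration, with $(X^+,\Delta^+)$ lc (resp. klt) and $K_{X^+}+\Delta^+\sim_{\mathbb Q,Z}0$. Then there is an lc (resp. klt) pair $(Z,\Gamma_0)$ such that
$$K_{X^+}+\Delta^+\sim_{\mathbb Q}\pi^*(K_Z+\Gamma_0)$$
and $\Gamma_0$ is at least the discriminant divisor. One adds to the discriminant a suitable effective representative of the moduli part. This is possible because the moduli part is b-nef and abundant in the klt case [Amb, Theorem 3.3 and the proof of Theorem 0.2], and b-semiample in general [BFMT, Theorem 1.5].

In particular, let $E^+\subset X^+$ be a prime divisor mapping onto a prime divisor $E\subset Z$, with $c=\operatorname{ord}_{E^+}\pi^*E$. The definition of the discriminant by log canonical thresholds gives
$$1-\operatorname{ord}_E\Gamma_0\le(1-\delta_{E^+})/c.\tag{1}$$

**(F4) Stable families** [KP, §6], [Kol, Chapters 4 and 8]. Let $u:(U,\Gamma_U)\to T$ be a stable family of pairs over a smooth projective variety, with lc generic fiber. Then:

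- $U$ is normal, $u$ is flat with reduced fibers, and $L_U=K_{U/T}+\Gamma_U$ is $\mathbb Q$-Cartier and $u$-ample.
- Stability and $L_U$ are compatible with base change.
- For every prime divisor $P\subset T$, the pair $(U,\Gamma_U+u^*P)$ is lc over the generic point of $P$.
- If the family has maximal variation, then $L_U$ is nef and big [PX, Proposition 2.15].

The moduli space of stable pairs with fixed numerical data is projective, and it has a finite cover carrying a stable family.

**(F5) Positivity.** Let $w:\widetilde U\to T$ be a fibration of smooth varieties. Let $J\sim_{\mathbb Q}K_{\widetilde U/T}+\Xi+w^*H$ be Cartier, where $(\widetilde U,\Xi)$ is klt and $H$ is an ample $\mathbb Q$-divisor. If $w_*\mathcal O(J)\ne0$, then its determinant is big.

Indeed, give $J-K_{\widetilde U/T}$ a metric with curvature $[\Xi]+w^*\vartheta$, where $\vartheta\in c_1(H)$ is Kähler. Its multiplier ideal is trivial. Apply the semipositivity of direct images and their determinants [PT], [HPS, Theorem 21.1 and §25] locally on $T$. The determinant then has curvature at least $\operatorname{rank}(w_*\mathcal O(J))\,\vartheta$.

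**(F6) Knudsen–Mumford expansion** [KnM], [CP, Appendix]. Let $g$ be flat and projective of relative dimension $n$ over a smooth variety, and let $L$ be $g$-ample. For sufficiently divisible $k$, the class $\det g_*\mathcal O(kL)$ is a polynomial in $k$ with coefficients in $\operatorname{Pic}_{\mathbb Q}$, of the form
$$\frac{k^{n+1}}{(n+1)!}\,g_*(L^{n+1})+O(k^n).$$

**(F7) Smooth families** [O3]. Let $f:X\to Y$ be a fibration of smooth varieties. Suppose $S$ and $E=(f^*S)_{\rm red}$ are reduced simple normal crossing (snc) divisors, and $f$ is smooth over $Y\setminus S$. Then $\kappa(K_X+E)\le\kappa(F)+\kappa(K_Y+S)$. This is used only for Corollary D.

## 3. Reduction to the relative canonical model

Take $X^+$ as in (F2). Let $X^+\xrightarrow{\pi}Z\xrightarrow{g}Y$ be the factorization defined by the relatively semiample divisor $K_{X^+}+\Delta^+$. Then $g$ is a fibration of relative dimension $n$. Choose $\Gamma_0$ as in (F3). For every $\mathbb Q$-divisor $M$ on $Y$ and sufficiently divisible $k$,
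$$f_*\mathcal O_X\big(k(K_{X/Y}+\Delta+f^*M)\big)\cong g_*\mathcal O_Z\big(k(K_{Z/Y}+\Gamma_0+g^*M)\big).\tag{2}$$

We treat Theorems A and C together.

- For Theorem A, put $B=0$ and $\Gamma=\Gamma_0+g^*C'$, where $0\le C'\sim_{\mathbb Q}C$.
- For Theorem C, put $B=B_f$ and $\Gamma=\Gamma_0$.

In both cases set
$$L=K_{Z/Y}+\Gamma-g^*B.$$
This divisor is $g$-ample. The generic fiber of $(Z,\Gamma)$ is lc, and it is klt if $(X,\Delta)$ is klt.

Let a prime divisor $E\subset Z$ map onto a prime divisor $P\subset Y$. Put $\gamma=\operatorname{ord}_E\Gamma$, $b=\operatorname{ord}_Eg^*P$ and $\beta=\operatorname{ord}_PB$. Then
$$1-\gamma\le b(1-\beta).\tag{3}$$
This is clear if $B=0$. For Theorem C, choose a prime divisor $E^+$ over $E$. It is also a divisor on $X$, of multiplicity $cb$ in $f^*P$, so (3) follows from (1) and the definition of $B_f$.

Since every prime divisor of $Z$ is dominated by one on $X$, in the setting of Theorem C no prime divisor of $Z$ has image of codimension at least two in $Y$.

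In the setting of Theorem A, call a $\mathbb Q$-divisor $G$ on $Z$ *admissible of weight $m>0$* if $G\sim_{\mathbb Q}mL$ and its fractional part satisfies $\{G\}\le\Gamma$.

**Lemma 1.** *Let $D\sim_{\mathbb Q}m\mathcal K$ be Cartier, with $m>0$ and $f_*\mathcal O_X(D)\neq0$. Then $f_*\mathcal O_X(D)\cong g_*\mathcal O_Z(\lfloor G\rfloor)$ for some admissible $G$ of weight $m$.*

*Proof.* Changing $D$ by a principal divisor, we may assume it is effective over the generic point of $Y$. Its transform $D^+$ on $X^+$ is an integral divisor with $D^+\sim_{\mathbb Q}m\pi^*L$. In the notation of (F2), $\mu^*D=\mu_+^*D^+ +mJ$. So $D$ and $D^+$ have the same direct image on $Y$.

On the generic fiber of $\pi$, the divisor $D^+$ is effective and numerically trivial, hence zero. Write $D^+=m\pi^*L+\frac1k\operatorname{div}\varphi$. The function $\varphi$ has no zeros or poles on that fiber, so $\varphi\in\mathbb C(Z)$. Thus $D^+=\pi^*G$ with $G\sim_{\mathbb Q}mL$, and $\pi_*\mathcal O(D^+)=\mathcal O(\lfloor G\rfloor)$.

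With $E$ and $c$ as in (1), the number $c\operatorname{ord}_EG$ is an integer. Hence $\operatorname{ord}_E\{G\}\le1-1/c\le\operatorname{ord}_E\Gamma$. ∎

## 4. Comparison with a stable family

### Set-up

The generic fiber of $(Z,\Gamma)\to Y$ is a stable pair. By (F4), Stein factorization and resolution, there exist:

- smooth projective varieties $Y'$ and $T$;
- a generically finite surjection $\tau:Y'\to Y$ and a fibration $h:Y'\to T$;
- a stable family $u:(U,\Gamma_U)\to T$ of maximal variation,

such that $(Z,\Gamma)$ and $(U,\Gamma_U)$ become isomorphic over the generic point of $Y'$. We allow $T$ or $U$ to be a point, on which the zero divisor counts as ample.

Let $u':(U',\Gamma')\to Y'$ be the base change of $u$. Put $L'=K_{U'/Y'}+\Gamma'$, whose class is the pullback of $L_U$. Then $\mathbb C(U')=\mathbb C(Z)\otimes_{\mathbb C(Y)}\mathbb C(Y')$. Let $\sigma:Z'\to Z$ be the normalization of $Z$ in this field, and take a common resolution
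$$Z'\xleftarrow{\ p\ }W\xrightarrow{\ q\ }U'.$$
A subscript $W$ denotes pullback to $W$. We identify prime divisors of $Z'$ and $U'$ with their strict transforms on $W$. A divisor is *vertical* if it does not dominate $Y$.

Represent $K_{Z/Y}$ and $K_{U'/Y'}$ by the same rational relative top form $\omega$. Then
$$R:=L_W-L'_W$$
is a vertical $\mathbb Q$-divisor. It pulls back under further base changes of $T$ and $Y'$.

**Lemma 2.** *Given a finite, possibly empty, set of admissible divisors, the data can be chosen so that:*

- *(a) For each given $G$, of weight $m$, there are a $\mathbb Q$-divisor $G_U\sim_{\mathbb Q}mL_U$ with $\{G_U\}\le\Gamma_U$ and a function $\psi\in\mathbb C(W)^*$ such that*
$$G_W=(G_U)_W+mR+\operatorname{div}\psi.\tag{4}$$
- *(b) Every prime divisor of $Y'$ that is not $\tau$-exceptional has image of codimension at most one in $T$.*
- *(c) Every vertical prime divisor of $Z'$ maps onto a prime divisor of $Y'$.*

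*Proof.* Fix a representative of $L_U$ and write $G_W-mR=m(L_U)_W+\frac1k\operatorname{div}\varphi$. Let $\Omega_0\subset\Omega_1$ be algebraic closures of $\mathbb C(T)\subset\mathbb C(Y')$. Let $Q$ be the smooth locus of the geometric generic fiber $U_{\Omega_0}$, with the supports of $\Gamma_U$ and $L_U$ removed.

On $Q_{\Omega_1}$ the divisor $\frac1k\operatorname{div}\varphi$ equals $G$, which is integral there. So a $k$-th root of $\varphi$ defines a class in $H^1_{\text{ét}}(Q_{\Omega_1},\mu_k)$. This group is invariant under extension of algebraically closed fields of characteristic zero [Mil, VI.4.3]. Hence $\varphi=\varphi_0\psi^k$, with $\varphi_0$ defined over $\Omega_0$ and $\psi$ over $\Omega_1$.

Pass to finite extensions of $\mathbb C(T)$ and $\mathbb C(Y')$ over which these functions are defined, and take the Stein factorization again. Then $G_U=mL_U+\frac1k\operatorname{div}\varphi_0$ satisfies (4). On the generic fiber it differs from $G$ by a principal divisor, so $\{G_U\}\le\Gamma_U$ there.

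From now on, whenever we replace $T$, we pull back $U$ and $G_U$, and replace $Y'$ by a resolution of the main component of the fiber product. This keeps the fibers of $h$ connected. We use the standard fact that the restriction of a divisorial valuation to a sub-function field is trivial or a multiple of a divisorial valuation.

Only finitely many divisors violate (b). Blow up $T$ to extract their restrictions, which gives (b). After further blow-ups, all components of $G_U$ that do not dominate $T$ lie over an snc divisor. Take a finite smooth Kawamata cover of $T$ with sufficiently divisible ramification along that divisor [Kaw81, Theorem 17]. Since the fibers of $u$ are reduced, the coefficients of those components are multiplied by the ramification indices and become integers. This gives (a), and (b) persists because the cover is finite.

Only finitely many divisors violate (c), because they must lie over $g$-exceptional divisors. Blow up $Y'$ to extract their restrictions. This does not change $Z'$ and preserves (a) and (b). ∎

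### The divisor $R$

For a vertical prime divisor $E'\subset Z'$ we use the following notation:

- $v=\operatorname{ord}_{E'}$, $E=\sigma(E')$, and $\gamma=\operatorname{ord}_E\Gamma$;
- $e$ is the ramification index of $E'$ over $E$;
- $P'\subset Y'$ is the image of $E'$, and $j=v(P'_W)\geq 1$;
- $e'=1+\operatorname{ord}_{P'}(K_{Y'}-\tau^*K_Y)$;
- $\alpha$ is the log discrepancy of $E'$ for $(U',\Gamma'+u'^*P')$, so $\alpha\ge0$ by (F4).

**Lemma 3.** *If $g(E)=P$ is a divisor, then, with $b$ and $\beta$ as in (3),*
$$je'=eb,\qquad v(R)=\alpha+e\big(b(1-\beta)-1+\gamma\big)\ge\alpha.\tag{5}$$
*If $g(E)$ has codimension at least two, then $v(R)>0$.*

*Proof.* Choose a rational top form $\theta$ on $Y$, and represent all canonical divisors using $\theta$ and $\omega\wedge\theta$. Put $l=1+v(K_W)$. The Hurwitz formula and the definition of $\alpha$ give
$$v((K_Z+\Gamma)_W)=l-e(1-\gamma),\qquad v((K_{U'}+\Gamma')_W)=l-\alpha-j.$$
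Also $v((K_{Y'})_W-(K_Y)_W)=j(e'-1)$. Therefore
$$v(R)=\alpha+je'-e(1-\gamma)-v(B_W).$$

If $g(E)=P$ is a divisor, then $e'$ is the ramification index of $P'$ over $P$. So $je'=v(P_W)=eb$, and (5) follows using (3).

Otherwise $B=0$. Choose local coordinates $y_i$ at a general point of $g(E)$, with $y_1$ and $y_2$ vanishing on $g(E)$. The form $\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge dy_3\wedge\cdots$ has at most a simple pole along $P'$. Thus $e'\ge\operatorname{ord}_{P'}(y_1y_2)$, and $je'\ge v(y_1y_2)\ge2e$. Hence $v(R)\ge e$. ∎

Thus $p_*R\ge0$. Since $-R$ is $p$-nef, the negativity lemma [KM, Lemma 3.39] gives $R\ge0$.

Because $u'$ is flat, every component of $q_*R$ maps onto a prime divisor of $Y'$. Let $\Sigma$ be the reduced sum of these images. For large $c$ we have $q_*(c\Sigma_W-R)\ge0$. Also $R-c\Sigma_W$ is $q$-nef, since $L$ is $g$-ample. The negativity lemma now gives
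$$0\le R\le c\,\Sigma_W.\tag{6}$$

Let $\Sigma^h$ be the sum of the components of $\Sigma$ that dominate $T$. Fix an effective ample divisor $A$ on $T$. Every prime divisor of $Y'$ not dominating $T$ is $\preceq h^*A$, so
$$\Lambda:=h^*A+\Sigma\ \asymp\ h^*A+\Sigma^h.$$

**Lemma 4.** *Let $E'\subset Z'$ be a vertical prime divisor with $P'\subset\Sigma^h$. If the generic fiber of $(Z,\Gamma)$ is klt, or if $E'$ dominates $U$, then $v(R)>0$.*

*Proof.* Since $P'$ dominates $T$, the fiber of $u'$ over its generic point is a base change of the generic fiber of $u$. So exactly one prime divisor $\Phi\subset U'$ has image $P'$. It is a component of $q_*R$, by the definition of $\Sigma$.

Suppose $v(R)=0$. Then $E'\ne\Phi$, so $E'$ is exceptional over $U'$. Also $\alpha=0$, by Lemma 3.

If the generic fiber is klt, inversion of adjunction shows that $(U',\Gamma'+\Phi)$ is plt over the generic point of $P'$. If $E'$ dominates $U$, then at the generic point of its center $u'$ is smooth and $\Gamma'=0$, so the pair is plt there too. In either case the exceptional divisor $E'$ has $\alpha>0$, a contradiction. ∎

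### A criterion for the formula

Let $Y^\circ\subset Y$ denote a sufficiently small open set whose complement has codimension at least two. Over $Y^\circ$ we may assume that $\tau$ is finite and flat, that $g$ is flat, and that any given torsion-free sheaves are locally free.

**Proposition 5.** *Let $\lambda$ be a $\mathbb Q$-divisor on $Y$ with $\tau^*\lambda\asymp\Lambda$ on $\tau^{-1}(Y^\circ)$. Then $\lambda\succeq0$, $g^*\lambda\preceq L$, and*
$$\kappa(Z,L+g^*N)=n+\kappa(Y,\lambda+N)\quad\text{for all }N\succeq0.$$

*Proof.* Let $\mathrm{Ex}$ be the reduced $\tau$-exceptional divisor. The hypothesis gives
$$\tau^*\lambda\preceq\Lambda+\mathrm{Ex},\qquad \Lambda\preceq\tau^*\lambda+c_1\mathrm{Ex}$$
for some $c_1>0$. By the second relation and (F1), we have $\lambda\succeq0$ and $\kappa(\Lambda+\tau^*N)\le\kappa(\lambda+N)$.

The fibrations $U'\to U$ and $h$ have the same fibers $Y'_t$, and $L_U$ is big. Applying Fujita's lemma to both gives, for every $M\succeq0$ on $Y'$,
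$$\kappa(U',L'+u'^*M)=\dim U+\kappa(M|_{Y'_t})=n+\kappa(Y',h^*A+M).\tag{7}$$
By (6) and (7),
$$\kappa(L+g^*N)\le n+\kappa(h^*A+c\Sigma+\tau^*N)\le n+\kappa(\lambda+N).$$

Next we show $g^*\lambda\preceq L$. Let $E'$ be a component of $p_*(\Lambda+\mathrm{Ex})_W$. We claim that $v(R)>0$ or $E'$ does not dominate $U$. If $P'\subset\mathrm{Ex}$, this follows from Lemma 3. If $P'$ does not dominate $T$, it is clear. Otherwise $P'\subset\Sigma^h$, and Lemma 4 applies.

Since $L_U$ is big, there is an effective $\Theta\sim_{\mathbb Q}L_U$ whose support contains the images of those finitely many $E'$ that do not dominate $U$. The effective divisor $\Theta_W+R\sim_{\mathbb Q}L_W$ then contains every component $E'$ considered above. For large $c_2$ we get
$$\sigma^*g^*\lambda=p_*\lambda_W\preceq p_*(\Lambda+\mathrm{Ex})_W\le c_2\,p_*(\Theta_W+R)\sim_{\mathbb Q}c_2\,\sigma^*L.$$
By (F1), $g^*\lambda\preceq L$.

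Finally, $0\preceq L'_W\preceq L_W$ by (6). Hence $L'_W+\lambda_W+N_W\preceq L_W+N_W$. Now (7) gives $\kappa(L+g^*N)\ge n+\kappa(\lambda+N)$. ∎

## 5. Determinants and the proof of Theorem A

In this section $B=0$. Let $G$ be one of the admissible divisors of Lemma 2, of weight $m$. Put
$$\mathcal E=g_*\mathcal O_Z(\lfloor G\rfloor),\qquad\mathcal E_U=u_*\mathcal O_U(\lfloor G_U\rfloor),$$
and assume that $\mathcal E$ has rank $r>0$. We regard sections as rational functions.

By (4), multiplication by $\psi^{-1}$ identifies the generic stalks of $h^*\mathcal E_U$ and $\tau^*\mathcal E$. Under this identification, a local section $s$ of $h^*\mathcal E_U$ satisfies
$$\operatorname{div}s+G_W\ge mR\tag{8}$$
over the open set where it is defined.

**Lemma 6.** *For every nonzero coherent subsheaf $\mathcal G\subset\mathcal E$, we have $\tau^*\det\mathcal G\preceq\Lambda$ on $\tau^{-1}(Y^\circ)$.*

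*Proof.* Let $P'\not\subset\Sigma$ be a prime divisor of $Y'$ dominating $T$. By (6), $R$ vanishes over its generic point. So a local section $s$ of $\mathcal E$ satisfies $\operatorname{div}(s\psi)+(G_U)_W\ge0$ there. The local ring $\mathcal O_{Y',P'}$ contains $\mathbb C(T)$. By flat base change from the generic fiber of $u$, the section $s$ lies in the stalk of $h^*\mathcal E_U$ at $P'$.

Choose a basis of the generic stalk of $\mathcal E_U$. It gives a rational trivialization of $\tau^*\mathcal E$ with poles only along $\Sigma$ and along divisors not dominating $T$. Hence $\tau^*\mathcal E\subset\mathcal O(H)^{\oplus r}$ over $Y^\circ$, for some effective $H\preceq\Lambda$.

If $\mathcal G$ has rank $k$, projecting onto $k$ suitable factors gives a nonzero map $\tau^*\det\mathcal G\to\mathcal O(kH)$. ∎

**Lemma 7.** *If $m\ge1$, then $h^*\mathcal E_U\subset\tau^*\mathcal E$ on $\tau^{-1}(Y^\circ)$. If $m>1$ and the generic fiber of $(Z,\Gamma)$ is klt, then on the same open set*
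$$h^*\mathcal E_U\otimes\mathcal O(\Sigma^h)\subset\tau^*\mathcal E.$$

*Proof.* By Lemma 2(b), we may shrink $Y^\circ$ so that $h$ maps $\tau^{-1}(Y^\circ)$ into the locus where $\mathcal E_U$ is locally free. It suffices to check the inclusions over the generic point of each prime divisor $P\subset Y$.

Let $\mathcal O=\mathcal O_{Y,P}$. Let $\mathcal O'$ be its integral closure in $\mathbb C(Y')$, and let $\mathfrak d$ be the different. Take a section $s$ of the left-hand sheaf over $\operatorname{Spec}\mathcal O'$. Write $s=\sum x_is_i$, where the $s_i$ form a basis of $\mathcal E_P$ and $x_i\in\mathbb C(Y')$. We must show $x_i\in\mathcal O'$. By trace duality, it suffices to show that for every $y\in\mathfrak d^{-1}$,
$$\operatorname{Tr}_{Z'/Z}(ys)=\sum_i\operatorname{Tr}_{Y'/Y}(yx_i)\,s_i\ \in\ \mathcal E_P.$$
This element lies in the generic stalk of $\mathcal E$. So we need only check its order along each prime divisor $E\subset Z$ with $g(E)=P$.

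Let $E'\subset Z'$ lie over $E$. Put $\epsilon=1$ if we are proving the second inclusion and $P'\subset\Sigma^h$, and put $\epsilon=0$ otherwise. By (8),
$$v(s)+e\operatorname{ord}_EG\ge m\,v(R)-\epsilon j.$$
The different has order $e'-1$ at $P'$, so (5) gives $v(y)\ge j(1-e')=j-eb$. Admissibility gives $\operatorname{ord}_E\{G\}\le\gamma$, and (5) gives $v(R)\ge e(b-1+\gamma)$. Combining these,
$$
\begin{aligned}
\frac{v(ys)}e+\operatorname{ord}_E\lfloor G\rfloor
&\ge\frac{m\,v(R)+(1-\epsilon)j}{e}-b-\gamma\\
&\ge-1+\frac{(m-1)v(R)+(1-\epsilon)j}{e}\ >\ -1.
\end{aligned}
$$
For $\epsilon=0$ the last inequality holds because $j\geq 1$. For $\epsilon=1$ it holds because $m>1$ and $v(R)>0$, by Lemma 4.

The trace is a sum of conjugates, so
$$\operatorname{ord}_E\operatorname{Tr}(ys)\ge\min_{E'\mapsto E}\frac{\operatorname{ord}_{E'}(ys)}{e(E'/E)}.$$
If the trace is nonzero, the integer $\operatorname{ord}_E\operatorname{Tr}(ys)+\operatorname{ord}_E\lfloor G\rfloor$ is therefore greater than $-1$. Hence it is nonnegative, as required. ∎

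**Lemma 8.**

- *(a) If $m>1$ and the generic fiber of $u$ is klt, then $\det\mathcal E_U$ is big.*
- *(b) In general $u_*(L_U^{n+1})$ is big, and so is $\det u_*\mathcal O(kL_U)$ for sufficiently divisible $k$.*

*Proof.* (a) Since $L_U$ is nef and big, we can write
$$(m-1)L_U\sim_{\mathbb Q}\Theta+\varepsilon u^*A,$$
with $\varepsilon>0$, $\Theta\ge0$, and $(U,\Gamma_U+\Theta)$ klt over the generic point of $T$. Take a log resolution $\nu:\widetilde U\to U$ of $\Gamma_U$, $\Theta$ and $G_U$, and put $w=u\nu$. Define $\widetilde\Gamma$ and $J$ by
$$K_{\widetilde U}+\widetilde\Gamma=\nu^*(K_U+\Gamma_U+\Theta),\qquad J=\lceil\nu^*G_U-\widetilde\Gamma\rceil.$$
Then $J\sim_{\mathbb Q}K_{\widetilde U/T}+\Xi+\varepsilon w^*A$, where $\Xi$ is snc with coefficients in $[0,1)$.

Because $\{G_U\}\le\Gamma_U$, we have $\nu_*J\le\lfloor G_U\rfloor$. Hence $w_*\mathcal O(J)\subset\mathcal E_U$. Over the generic point of $T$ the coefficients of $\widetilde\Gamma$ are less than one, so $J\ge\lfloor\nu^*G_U\rfloor$ there. The inclusion is therefore generically an equality, and (F5) gives the result.

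(b) Write $L_U\sim_{\mathbb Q}\varepsilon u^*A+\Theta$ with $\varepsilon>0$ and $\Theta\ge0$. If $d>0$ is the degree of $L_U^n$ on a fiber, then
$$u_*(L_U^{n+1})=\varepsilon dA+u_*(L_U^n\cdot\Theta).$$
The last term is pseudo-effective because $L_U$ is nef. The second assertion follows from (F6). ∎

**Proof of Theorem A.** Put $\lambda=\lambda(D)$. We first show that, on $\tau^{-1}(Y^\circ)$,
$$\tau^*\lambda-h^*\det\mathcal E_U-\Sigma^h\succeq0,\quad\text{with }\det\mathcal E_U\text{ big}.\tag{9}$$

In case (i), choose $G$ by Lemma 1. Then (9) follows from Lemma 8(a) and the determinant of the second inclusion in Lemma 7.

In case (ii), take $G=mL$ and $G_U=mL_U$. These satisfy Lemma 2(a) for divisible $m$. We take $m$ so divisible that:

- $f_*\mathcal O(D)\cong\mathcal E$, by (2);
- $mL$ is Cartier and $g$-generated;
- $mL_U$ is Cartier, with vanishing higher direct images;
- $\det\mathcal E_U$ is big, by Lemma 8(b).

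These conditions persist under further generically finite base changes of $T$, by cohomology and base change.

Lemma 7 gives $h^*\mathcal E_U\subset\tau^*\mathcal E$. Let $P'\subset\Sigma^h$ lie over a prime divisor $P\subset Y$, and let $\Phi\subset U'$ be the prime divisor over $P'$. Then $\operatorname{ord}_\Phi R>0$. Since $G$ is $g$-generated, some $s\in\mathcal E_P$ has $\operatorname{ord}_\Phi(\operatorname{div}s+G_W)=0$. By (8), this $s$ is not in the stalk of $h^*\mathcal E_U$ at $P'$. So the determinant of the inclusion vanishes along $P'$, which proves (9).

In both cases, (9) gives $\Lambda\preceq\tau^*\lambda$ over $Y^\circ$, and Lemma 6 gives the opposite relation. Proposition 5 and the isomorphisms (2) prove parts (1) and (2) of the theorem.

For part (3), apply Lemma 1 to $D_1$ and include the resulting divisor in Lemma 2. Lemma 6 gives $\tau^*\det\mathcal G\preceq\Lambda\preceq\tau^*\lambda$ over $Y^\circ$. The divisors outside $\tau^{-1}(Y^\circ)$ are $\tau$-exceptional, so (F1) gives $\det\mathcal G\preceq\lambda$. ∎

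## 6. The remaining proofs

**Proof of Corollary B.** The first equality is Theorem A with $C=K_Y$. Theorem A(2), applied with $C=0$ to a divisible multiple, shows that $K_{X/Y}+\Delta\succeq0$. Hence
$$K_X+\Delta+f^*N\asymp K_X+\Delta+f^*(K_Y+N).$$
Applying the first equality with $K_Y+N$ in place of $N$ gives the second. ∎

**Proof of Theorem C.** Now $B=B_f$ and $L+g^*B=K_{Z/Y}+\Gamma_0$. Let $d$ be the degree of $L^n$ on a general fiber. The rank of $f_*\mathcal O(D_k)$ is asymptotic to $dk^n/n!$. By (2), and by (F6) applied over $Y^\circ$, the limit exists and
$$\lambda_\infty=\frac{g_*\big((L+g^*B)^{n+1}\big)}{(n+1)d}=B+\frac{g_*(L^{n+1})}{(n+1)d}.$$

Put $\lambda=\lambda_\infty-B$, and let $w=u'q:W\to Y'$. Over $Y^\circ$, flat base change and $L_W=L'_W+R$ give
$$(n+1)d\,\tau^*\lambda=w_*(L_W^{n+1})=h^*u_*(L_U^{n+1})+\sum_{i=0}^n w_*\big(R\cdot L_W^i\cdot(L'_W)^{n-i}\big).$$
The class $u_*(L_U^{n+1})$ is big by Lemma 8(b), whose proof does not involve $B$.

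Each term of the sum is an effective divisor supported on $\Sigma$. This follows from (6), since $L_W$ and $L'_W$ are nef over $Y'$. The term with $i=0$ is $u'_*(q_*R\cdot L'^n)$, and its support is exactly $\Sigma$ because $L'$ is $u'$-ample.

Thus $\tau^*\lambda\asymp\Lambda$ over $Y^\circ$. Proposition 5 gives $\lambda_\infty-B\succeq0$. Taking $N=K_Y+B$ there and using (2) gives the formula. ∎

**Proof of Corollary D.** We may assume $M\succeq0$. Since $\kappa(Y)\ge0$, we have $\bar\kappa(V)=\kappa(K_Y+S)\ge0$ by [MP, Lemma 2.6]. It suffices to prove
$$\kappa(K_Y+S+M)\le\bar\kappa(V).\tag{10}$$
Indeed, consider the fields generated by ratios of sections of multiples of a divisor. The field of $K_Y+S+M$ contains those of $M$ and of $K_Y+S$. The last is algebraically closed in $\mathbb C(Y)$ and has transcendence degree $\bar\kappa(V)$. So (10) forces it to contain the field of $M$.

The finite part of the Stein factorization of $f$ is étale over $V$, say of degree $t$. Over its Galois closure $\hat V$, the family splits into smooth families $X_1,\dots,X_t$ with connected fibers. These have a common $m$-th plurigenus $r>0$.

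Compactify $X_1\times_{\hat V}\cdots\times_{\hat V}X_t\to\hat V$ to a fibration $\hat f:\hat X\to\hat Y$ of smooth varieties, with general fiber $\hat F$. We arrange that $\nu:\hat Y\to Y$ is a morphism, and that $\hat S=\hat Y\setminus\hat V$ and $\hat E=(\hat f^*\hat S)_{\rm red}$ are snc divisors. Put $\hat\lambda_k=\det\hat f_*\omega_{\hat X/\hat Y}^{\otimes k}$.

By the Künneth formula, $r^{t-1}\nu^*\det f_*\omega_{X/Y}^{\otimes m}-\hat\lambda_m$ is represented by a divisor supported on $\hat S$. Theorem A gives $\hat\lambda_m\preceq\hat\lambda_{2m}$ and $\hat\lambda_{2m}\succeq0$. Also $K_{\hat Y}\succeq\nu^*K_Y\succeq0$. Therefore, for every rational $\varepsilon>0$,
$$\nu^*(K_Y+S+M)\preceq\hat\lambda_{2m}+K_{\hat Y}+\varepsilon\hat S.$$

Choose $\varepsilon$ with $\varepsilon\hat f^*\hat S\le\hat E$. Theorem A and (F7) give
$$\kappa(\hat F)+\kappa(K_Y+S+M)\le\kappa(K_{\hat X}+\varepsilon\hat f^*\hat S)\le\kappa(K_{\hat X}+\hat E)\le\kappa(\hat F)+\bar\kappa(\hat V).$$
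Here $\kappa(\hat F)\ge0$, and $\bar\kappa(\hat V)=\bar\kappa(V)$ because the cover is finite étale. This proves (10). ∎

## References

- [Amb] F. Ambro, *The moduli b-divisor of an lc-trivial fibration*, Compos. Math. 141 (2005).
- [BFMT] B. Bakker, S. Filipazzi, M. Mauri, J. Tsimerman, *Baily–Borel compactifications of period images and the b-semiampleness conjecture*, arXiv:2508.19215.
- [CP] G. Codogni, Zs. Patakfalvi, *Positivity of the CM line bundle for families of K-stable klt Fano varieties*, Invent. Math. 223 (2021).
- [Fuj] O. Fujino, *Fundamental theorems for the log minimal model program*, Publ. RIMS 47 (2011).
- [HH] K. Hashizume, Z. Hu, *On minimal model theory for log abundant lc pairs*, J. Reine Angew. Math. 767 (2020).
- [HPS] C. Hacon, M. Popa, C. Schnell, *Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and Păun*, Contemp. Math. 712 (2018).
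- [HX] C. Hacon, C. Xu, *Existence of log canonical closures*, Invent. Math. 192 (2013).
- [Kaw81] Y. Kawamata, *Characterization of abelian varieties*, Compos. Math. 43 (1981).
- [Kaw85] Y. Kawamata, *Minimal models and the Kodaira dimension of algebraic fiber spaces*, J. Reine Angew. Math. 363 (1985).
- [KnM] F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I*, Math. Scand. 39 (1976).
- [Kol] J. Kollár, *Families of varieties of general type*, Cambridge Univ. Press, 2023.
- [KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.
- [KP] S. Kovács, Zs. Patakfalvi, *Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension*, J. Amer. Math. Soc. 30 (2017).
- [Men] F. Meng, *On surjective morphisms to abelian varieties and a generalization of the Iitaka conjecture*, arXiv, June 2023.
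- [MP] F. Meng, M. Popa, *Kodaira dimension of fibrations over abelian varieties*, arXiv:2111.14165.
- [Mil] J. Milne, *Étale cohomology*, Princeton Univ. Press, 1980.
- [Mor] S. Mori, *Classification of higher-dimensional varieties*, Proc. Sympos. Pure Math. 46 (1987).
- [O1] OpenAI, *Orbifold and logarithmic Iitaka subadditivity*, preprint, 26 September 2026, github.com/openai/math.
- [O2] OpenAI, *Logarithmic Kodaira dimension and whole-fiber variation*, preprint, 26 September 2026, ibid.
- [O3] OpenAI, *The reverse logarithmic Kodaira inequality and additivity*, preprint, 26 September 2026, ibid.
- [O4] OpenAI, *Log abundance in characteristic zero*, preprint, 24 September 2026, ibid.
- [PT] M. Păun, S. Takayama, *Positivity of twisted relative pluricanonical bundles and their direct images*, J. Algebraic Geom. 27 (2018).
- [PX] Zs. Patakfalvi, C. Xu, *Ampleness of the CM line bundle on the moduli space of canonically polarized varieties*, Algebr. Geom. 4 (2017).
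- [Vie] E. Viehweg, *Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces*, Adv. Stud. Pure Math. 1 (1983).
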